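\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\rank}{rank}

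\title[A short proof for spectrum-shrinking maps]{A short proof of the classification of continuous spectrum-shrinking maps between power-associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gogi\'c recently classified the continuous maps $\phi:\A\to\B$ between finite-dimensional complex power-associative algebras such that $\spc_\B(\phi(x))\subseteq\spc_\A(x)$ for all $x\in\A$. His theorem consists of a product formula for generic minimal polynomials, a realization of all admissible exponents by polynomial maps, and a criterion for spectrum preservation. We give a simpler proof of the whole theorem. The product formula is obtained at each point separately, by restricting to a curve along which the source polynomials satisfy Eisenstein's criterion and applying Liouville's theorem and unique factorization. The realization comes from a companion matrix, given in closed form, that is symmetric about its antidiagonal.
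\end{abstract}

\maketitle

\section{Introduction}

Many preserver problems ask what can be deduced about a map from its effect on spectra. A map $\phi:\A\to\B$ between complex algebras is \emph{spectrum-shrinking} if
\[
 \spc_\B(\phi(x))\subseteq\spc_\A(x),\qquad x\in\A,
\]
and it is \emph{spectrum-preserving} if these two sets always coincide. For linear maps, the subject includes the theorem of Marcus and Purves on matrix algebras~\cite{MarcusPurves1959} and the Kaplansky--Aupetit problem on Banach algebras~\cite{Aupetit2000,Kaplansky1970}.

Much rigidity survives when linearity is replaced by continuity. Chirvasitu, Gogi\'c and Toma\v{s}evi\'c~\cite{CGT2026} showed that a continuous spectrum-shrinking map $\phi:M_n(\C)\to M_m(\C)$ forces $n\mid m$ and
\begin{equation}\label{eq:matrix}
 \det(tI_m-\phi(X))=\det(tI_n-X)^{m/n},\qquad X\in M_n(\C).
\end{equation}
Gogi\'c and Toma\v{s}evi\'c~\cite{GT2025} then decided when such maps exist between unital finite-dimensional associative algebras. Gogi\'c~\cite[Theorem~3.1]{Gogic2026} extended both results to all finite-dimensional complex power-associative algebras. In his theorem, restated below as Theorem~\ref{thm:main}, the characteristic polynomial gives way to the generic minimal polynomials of the simple Jordan quotients. Those of $x$ are the \emph{source factors}, and those of $\phi(x)$ are the \emph{target factors}. Each target factor is a product of source factors with exponents independent of $x$, and all exponents allowed by a degree count occur.

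The proof in~\cite{Gogic2026}, the only earlier one we know, has two main parts. The first produces elements with prescribed source factors. It analyzes the principal minors of a Toeplitz matrix and inverts the resulting triangular system recursively. The second establishes the product formula in three stages. The formula is proved on a model family, by permuting roots in a connected configuration space. It is then spread over the complement of a discriminant in $\A$, by connectedness and Rouch\'e's theorem. Finally, it is extended to $\A$ by density.

We simplify both parts. For the first, we write down a matrix whose characteristic polynomial can be read off directly, so there is no system to solve (Proposition~\ref{prop:section}). For the second, we replace the three stages by a factorization in $\C[z,t]$. Through any given $x\in\A$ we draw a polynomial curve, with parameter $z$, along which the source factors are irreducible by Eisenstein's criterion. Along this curve a target factor is a polynomial, by Liouville's theorem, and hence a product of source factors. All the curves start at the same point $x_*$, which determines the exponents and also detects spectrum preservation. No connectedness or density argument in $\A$ is needed.

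We retain from~\cite{Gogic2026} the framework, the passage through symmetric matrices, and the use of a test point with disjoint source spectra, but we assume none of its results. The Jordan theory that we quote is classical, is also used there, and is collected in Section~\ref{sec:preliminaries}. Section~\ref{sec:main} contains the proof, with further attributions next to each step. Section~\ref{sec:consequences} records a by-product and illustrates the argument on matrices.

\section{Preliminaries}\label{sec:preliminaries}

All algebras $\A$, $\B$, $\J$ below are finite-dimensional over $\C$, carry the usual vector topology, and are \emph{power-associative}: every subalgebra with one generator is associative. \emph{Unital} means having a nonzero identity. We write $\N_0:=\N\cup\{0\}$, and $Z(Q)$ for the set of roots of $Q\in\C[t]$. The monic polynomials of degree $n$ form a space $\Pol_n$, which their coefficients identify with $\C^n$. A map is \emph{polynomial} if it is given by polynomials in linear coordinates. For a map $F$ with values in $\Pol_n$ we write $F(x;t):=F(x)(t)$.

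\subsection{Minimal polynomials and spectra}

Let $\A^1$ be $\A$ itself if $\A$ is unital, and the unitization $\A\oplus\C1$ otherwise. The \emph{minimal polynomial} $\mu_x$ of $x\in\A$ is the monic polynomial of least degree that annihilates $x$ in $\A^1$, and $\spc_\A(x):=Z(\mu_x)$. A polynomial $g\in\C[t]$ vanishes on $Z(\mu_x)$ exactly when $\mu_x$ divides a power of $g$. Thus
\begin{equation}\label{eq:nilpotent}
 g\text{ vanishes on }\spc_\A(x)\iff g(x)\text{ is nilpotent in }\A^1.
\end{equation}

\subsection{The semisimple Jordan quotient}

Giving $\A$ the product $x\circ y:=\frac12(xy+yx)$ yields a commutative algebra $\A^+$ with the same powers. Let $\Nil(\A^+)$ be its largest ideal consisting of nilpotent elements. By theorems of Albert~\cite[Theorem~8]{Albert1950} and Kokoris~\cite{Kokoris1956}, there are decompositions
\begin{equation}\label{eq:decomposition}
 \A^+/\Nil(\A^+)=\bigoplus_{j=1}^p\J_j,\qquad
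 \B^+/\Nil(\B^+)=\bigoplus_{k=1}^q\K_k,\qquad p,q\in\N_0,
\end{equation}
into simple unital Jordan algebras. We fix them, and denote by $\pi_{\A,j}:\A\to\J_j$ and $\pi_{\B,k}:\B\to\K_k$ the induced surjections.

\subsection{Generic minimal polynomials and simple Jordan algebras}

The \emph{rank} of a unital Jordan algebra $\J$ is $n:=\max_{x\in\J}\deg\mu_x$. Its \emph{generic minimal polynomial} is the unique polynomial map $\chi_\J:\J\to\Pol_n$ with $\chi_\J(x)=\mu_x$ whenever $\deg\mu_x=n$. We take from Jacobson~\cite[\S\,1, Theorem~1]{Jacobson1963} its existence and the equality
\begin{equation}\label{eq:jacobson}
 Z(\chi_\J(x))=\spc_\J(x),\qquad x\in\J.
\end{equation}

By the classification in~\cite[Part~I, \S\,2.13]{McCrimmon2004}, a simple Jordan algebra $\J$ of rank $n$ is isomorphic to one of the following.
\begin{itemize}
\item If $n=1$, the field $\C$.
\item If $n=2$, a spin factor $\C1\oplus V$. Here $\dim V\ge2$ and $u\circ v=b(u,v)1$ for $u,v\in V$, where $b$ is a nondegenerate symmetric bilinear form.
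\item If $n\ge3$, the Hermitian $n\times n$ matrices over a complex composition algebra (associative unless $n=3$), with the product $\circ$.
\end{itemize}
Let $H_n(\C)$ be the Jordan algebra of symmetric complex $n\times n$ matrices. As in~\cite{Gogic2026}, we use the list only to see that
\begin{equation}\label{eq:embedding}
 \J\text{ has a subalgebra that contains }1_\J\text{ and is isomorphic to }H_n(\C).
\end{equation}
This is trivial for $n=1$. For $n\ge3$, take the matrices with scalar entries. For $n=2$, take the span of $1$ and a $b$-orthonormal pair $u,v$; these multiply like $I_2$, $\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$.

\subsection{Spectral coordinates}\label{subsec:coordinates}

We follow the notation of~\cite{Gogic2026}. For $1\le j\le p$ and $1\le k\le q$, put $n_j:=\rank\J_j$ and $m_k:=\rank\K_k$. The source and target factors are the polynomial maps
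\[
 P_j:=\chi_{\J_j}\circ\pi_{\A,j}:\A\to\Pol_{n_j},\qquad
 T_k:=\chi_{\K_k}\circ\pi_{\B,k}:\B\to\Pol_{m_k}.
\]
If $\A$ is unital, then $p\ge1$ and we put $j_\A:=1$. Otherwise we put $j_\A:=0$ and add the source factor $P_0(x;t):=t$, of degree $n_0:=1$.

\begin{lemma}\label{lem:spectrum}
We have $\spc_\A(x)=\bigcup_{j=j_\A}^pZ(P_j(x))$ for all $x\in\A$.
\end{lemma}

\begin{proof}
If $\A$ is nonunital, extend each $\pi_{\A,j}$ linearly to $\A^1$ by $1\mapsto1_{\J_j}$, and let $\pi_{\A,0}:\A^1\to\C$ be the scalar coordinate. In both cases the maps $\pi_{\A,j}$, $j_\A\le j\le p$, are unital homomorphisms on $(\A^1)^+$ whose common kernel $\Nil(\A^+)$ consists of nilpotent elements. Hence, for $g\in\C[t]$, the element $g(x)$ is nilpotent if and only if every $g(\pi_{\A,j}(x))$ is. By~\eqref{eq:nilpotent} and~\eqref{eq:jacobson}, the same polynomials vanish on the two finite sets in the statement, so these sets are equal.
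\end{proof}

Applied to $\B$, the lemma says that $\spc_\B(y)$ consists of the roots of the $T_k(y)$, together with $0$ if $\B$ is nonunital.

\section{Main result}\label{sec:main}

We can now state the classification in full.

\begin{theorem}[{Gogi\'c~\cite[Theorem~3.1]{Gogic2026}}]\label{thm:main}
For finite-dimensional complex power-associative algebras $\A$ and $\B$, the following hold in the notation of Subsection~\ref{subsec:coordinates}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No map from a unital $\A$ to a nonunital $\B$ is spectrum-shrinking.

\item Outside the case \textup{(a)}, a continuous map $\phi:\A\to\B$ is spectrum-shrinking exactly when
\begin{equation}\label{eq:product}
 T_k(\phi(x);t)=\prod_{j=j_\A}^pP_j(x;t)^{\ell_j^k},\qquad x\in\A,\quad 1\le k\le q,
\end{equation}
for some array $(\ell_j^k)$ with entries in $\N_0$. This array is unique and solves
\begin{equation}\label{eq:degrees}
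 \sum_{j=j_\A}^pn_j\ell_j^k=m_k,\qquad 1\le k\le q.
\end{equation}
Each solution of~\eqref{eq:degrees} in $\N_0$ is the array of a polynomial spectrum-shrinking map. Thus solvability in $\N_0$ is equivalent to the existence of a continuous spectrum-shrinking map.

\item A continuous spectrum-shrinking map is spectrum-preserving exactly when its array satisfies
\begin{equation}\label{eq:positive}
 \sum_{k=1}^q\ell_j^k>0\quad\text{for $1\le j\le p$, and for $j=0$ if $\A$ is nonunital and $\B$ is unital.}
\end{equation}
Thus continuous spectrum-preserving maps exist exactly when we are outside the case \textup{(a)} and some array in $\N_0$ satisfies~\eqref{eq:degrees} and~\eqref{eq:positive}. Each such array then belongs to a polynomial spectrum-preserving map.
\end{enumerate}
\end{theorem}

\subsection{Polynomial sections}

We first produce elements with prescribed source factors. The matrix below is the average of a sparse companion matrix, of the kind described by Eastman, Kim, Shader and Vander Meulen~\cite[Corollary~4.3]{EKSV2014}, and its reflection in the antidiagonal. For $n=5$ this pattern occurs in~\cite[\S\,4.1]{NA2026}. The final conjugation is the one used for Toeplitz matrices in~\cite{CLNT2017,Gogic2026}.

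\begin{proposition}\label{prop:section}
There is a polynomial map $\Gamma_\A:\Pol_{n_1}\times\dots\times\Pol_{n_p}\to\A$ such that
\[
 P_j(\Gamma_\A(Q_1,\dots,Q_p))=Q_j,\qquad 1\le j\le p.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a symmetric companion matrix.}
We construct a polynomial map $\Gamma_n:\Pol_n\to H_n(\C)$ such that $\Gamma_n(Q)$ has characteristic polynomial $Q=t^n+c_1t^{n-1}+\dots+c_n$. We may assume that $c_1=0$, since in general we can treat $Q(t-c_1/n)$ and subtract $(c_1/n)I_n$ from the result. Define $A=[a_{rs}]\in M_n(\C)$ by
\[
 a_{rs}:=\begin{cases}
 1&\text{if }s=r+1,\\
 -c_{r-s+1}&\text{if }s<r\text{ and }r+s=n+1,\\
 -\tfrac12c_{r-s+1}&\text{if }s<r\text{ and }r+s\in\{n,n+2\},\\
 0&\text{otherwise.}
 \end{cases}
\]
For $n=4$ and $n=5$ this gives
\[
 \begin{bmatrix}
 0&1&0&0\\
 0&0&1&0\\
 -c_3/2&-c_2&0&1\\
 -c_4&-c_3/2&0&0
 \end{bmatrix},\qquad
 \begin{bmatrix}
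 0&1&0&0&0\\
 0&0&1&0&0\\
 0&-c_2/2&0&1&0\\
 -c_4/2&-c_3&-c_2/2&0&1\\
 -c_5&-c_4/2&0&0&0
 \end{bmatrix}.
\]
For $2\le k\le n$, the entries with $r-s+1=k$ add up to $-c_k$: the definition places $-c_k$ once if $n-k$ is even, and $-c_k/2$ twice if $n-k$ is odd.

A permutation contributing to $\det(tI_n-A)$ increases each index by at most one. Its nontrivial cycles therefore have the form $s\to s+1\to\dots\to r\to s$ with $s<r$. Such a cycle contributes the factor $-a_{rs}$, sign included, and a fixed point contributes $t$. If $a_{rs}\ne0$, then $s\le(n+1)/2\le r$, so the cycle passes through $\lfloor(n+1)/2\rfloor$. A nonzero term thus has at most one nontrivial cycle, and
\[
 \det(tI_n-A)=t^n-\sum_{s<r}a_{rs}t^{n-(r-s+1)}=Q(t).
\]

The matrix $A$ is symmetric about its antidiagonal. That is, $A^\tp E=EA$, where $E$ is the permutation matrix that reverses the coordinates. Since $E$ is symmetric and invertible, we can fix an invertible complex matrix $D$ with $E=D^\tp D$. Then $A^\tp D^\tp D=D^\tp DA$, which says that $\Gamma_n(Q):=DAD^{-1}$ is symmetric.

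\emph{Step 2: passage to $\A$.}
By~\eqref{eq:embedding}, we may regard $\Gamma_{n_j}(Q)$ as an element of $\J_j$, without changing its minimal polynomial. By~\eqref{eq:jacobson}, the monic polynomials $\chi_{\J_j}(\Gamma_{n_j}(Q))$ and $Q$, both of degree $n_j$, have the same set of roots. So they are equal when $Q$ has distinct roots, and by continuity for all $Q\in\Pol_{n_j}$. Let $\Gamma_\A(Q_1,\dots,Q_p)$ be the image of $(\Gamma_{n_1}(Q_1),\dots,\Gamma_{n_p}(Q_p))$ under a fixed linear right inverse of the quotient map $\A\to\bigoplus_{j=1}^p\J_j$. (For $p=0$ this is the point $0$.)
\end{proof}

\subsection{The product formula and proof of the theorem}

The next lemma adapts the classical argument for the connectedness of an irreducible algebraic curve; compare~\cite[Chapter~7, \S\,2]{Shafarevich2013}. The local constancy of the exponents in its proof is also the starting point of~\cite{CGT2026}.

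\begin{lemma}\label{lem:liouville}
Let $R_1,\dots,R_d\in\C[z,t]$ be distinct irreducible polynomials that are monic in $t$, and let $S$ be their product. Suppose that $G:\C\to\Pol_m$ is continuous and that $Z(G(z))\subseteq Z(S(z;\cdot))$ for all $z\in\C$. Then $G(z;t)=\prod_{i=1}^dR_i(z;t)^{\ell_i}$ for some $\ell_1,\dots,\ell_d\in\N_0$.
\end{lemma}

\begin{proof}
By Gauss's lemma, $S$ is squarefree in $\C(z)[t]$, so its discriminant is a nonzero polynomial in $z$. Near a point $z_0$ where the discriminant does not vanish, the roots of $S(z;\cdot)$ are holomorphic functions $\lambda_r(z)$ with distinct values. Each $G(z)$ is then one of the finitely many products $\prod_r(t-\lambda_r(z))^{e_r}$ with $\sum_re_r=m$. Only one of these agrees with $G$ at $z_0$, and by continuity the others differ from $G$ at all nearby points. So the coefficients of $G$ are holomorphic outside a finite set. Being continuous, they are entire.

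The roots of a monic polynomial are bounded in modulus by one plus the largest modulus of a coefficient. Hence the roots of $S(z;\cdot)$, and with them the coefficients of $G(z)$, grow at most polynomially in $z$. Liouville's theorem gives $G\in\C[z,t]$.

Divide $S^m$ by the monic polynomial $G$ in $\C[z][t]$. The remainder vanishes at every $z$, because $G(z)$ divides $S(z;\cdot)^m$. Thus $G$ divides $S^m$, and unique factorization finishes the proof.
\end{proof}

Using Proposition~\ref{prop:section}, define a polynomial curve $\sigma:\C\to\A$ and a point $x_*\in\A$ by
\[
 \sigma(z):=\Gamma_\A\bigl((t-1)^{n_1}-z,\ \dots,\ (t-p)^{n_p}-z\bigr),\qquad x_*:=\sigma(0).
\]
Since $P_0(x_*;t)=t$ in the nonunital case, we have
\begin{equation}\label{eq:base}
 P_j(x_*;t)=(t-j)^{n_j},\qquad j_\A\le j\le p.
\end{equation}

\begin{lemma}\label{lem:product}
Suppose that $F:\A\to\Pol_m$ is continuous and that $Z(F(x))\subseteq\spc_\A(x)$ for all $x\in\A$. Then $F=\prod_{j=j_\A}^pP_j^{\ell_j}$ for a unique choice of $\ell_j\in\N_0$.
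\end{lemma}

\begin{proof}
Fix $x\in\A$. The polynomial curve
\[
 \gamma(z):=\sigma(z)+z^2\bigl(x-\sigma(1)\bigr)
\]
satisfies $\gamma(0)=x_*$ and $\gamma(1)=x$. Put $R_j(z;t):=P_j(\gamma(z);t)$. Since $\gamma$ and $\sigma$ agree modulo $z^2$,
\[
 R_j(z;t)\equiv(t-j)^{n_j}-z\pmod{z^2},\qquad 1\le j\le p.
\]
As a polynomial in $t-j$ over $\C[z]$, the monic polynomial $R_j$ satisfies Eisenstein's criterion at the prime $z$, so it is irreducible. So is $R_0=t$, when present. The $R_j$ are distinct by~\eqref{eq:base}. By Lemma~\ref{lem:spectrum}, we can apply Lemma~\ref{lem:liouville} to $G:=F\circ\gamma$, and we obtain $\ell_j\in\N_0$ with
\[
 F(\gamma(z);t)=\prod_{j=j_\A}^pP_j(\gamma(z);t)^{\ell_j},\qquad z\in\C.
\]
At $z=1$ this is the required formula at $x$. At $z=0$ it shows that $n_j\ell_j$ is the multiplicity of $j$ as a root of $F(x_*)$. Hence the exponents do not depend on $x$, and they are unique.
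\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The spectrum of $1_\A$ is $\{1\}$, while Lemma~\ref{lem:spectrum} puts $0$ in the spectrum of every element of $\B$.

(b) Let $\phi$ be continuous and spectrum-shrinking. By Lemma~\ref{lem:spectrum}, the roots of $T_k(\phi(x))$ lie in $\spc_\B(\phi(x))\subseteq\spc_\A(x)$. Lemma~\ref{lem:product}, with $F:=T_k\circ\phi$, gives~\eqref{eq:product} with unique exponents. Taking degrees gives~\eqref{eq:degrees}.

Conversely, let $\phi$ satisfy~\eqref{eq:product}. Let $L$ be the set of all $j$ with $\sum_k\ell_j^k>0$, with $0$ added if $\B$ is nonunital. In that case $\A$ is nonunital too, so always $L\subseteq\{j_\A,\dots,p\}$. Lemma~\ref{lem:spectrum} yields
\begin{equation}\label{eq:two-spectra}
 \spc_\B(\phi(x))=\bigcup_{j\in L}Z(P_j(x))\subseteq\bigcup_{j=j_\A}^pZ(P_j(x))=\spc_\A(x),\qquad x\in\A.
\end{equation}

Finally, if $(\ell_j^k)$ solves~\eqref{eq:degrees} in $\N_0$, then $Q_k:=\prod_jP_j^{\ell_j^k}$ is a polynomial map $\A\to\Pol_{m_k}$. By Proposition~\ref{prop:section} for $\B$, the polynomial map $\phi(x):=\Gamma_\B(Q_1(x),\dots,Q_q(x))$ satisfies~\eqref{eq:product}, and so it is spectrum-shrinking.

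(c) Condition~\eqref{eq:positive} says that $L=\{j_\A,\dots,p\}$, which gives equality in~\eqref{eq:two-spectra} for all $x$. Conversely, at $x=x_*$ the inclusion~\eqref{eq:two-spectra} reads $L\subseteq\{j_\A,\dots,p\}$, by~\eqref{eq:base}. So spectrum preservation implies~\eqref{eq:positive}. The remaining assertions follow from this equivalence, (a) and (b).
\end{proof}

\section{Consequences and examples}\label{sec:consequences}

Gogi\'c observes in~\cite{Gogic2026} that only the maps $T_k\circ\phi$ need be continuous. The proof above shows that it is enough to test this on curves.

\begin{corollary}
In Theorem~\ref{thm:main}, continuity of $\phi$ can be replaced by continuity of $T_k\circ\phi\circ\gamma$ for all $1\le k\le q$ and all polynomial maps $\gamma:\C\to\A$.
\end{corollary}

\begin{proof}
Continuity of $\phi$ was used only to apply Lemma~\ref{lem:liouville} to maps of this form.
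\end{proof}

\begin{example}
For $\A=M_n(\C)$ and $\B=M_m(\C)$, the argument needs no Jordan theory. Let $N$ be the nilpotent Jordan block with ones above the diagonal, and let $E_{n1}$ be the matrix unit in the lower left corner. Given $X\in M_n(\C)$, put
\[
 \gamma(z):=N+zE_{n1}+z^2(X-N-E_{n1}).
\]
Then $\det(tI_n-\gamma(z))\equiv t^n-z\pmod{z^2}$, so this polynomial is irreducible. If $\phi:\A\to\B$ is continuous and spectrum-shrinking, Lemma~\ref{lem:liouville} shows that $\det(tI_m-\phi(\gamma(z)))$ is a power of it. Setting $z=1$ gives $n\mid m$ and~\eqref{eq:matrix}. The unperturbed curve $N+zE_{n1}$ is the familiar obstruction to continuous eigenvalue selection, and it is used for that purpose in~\cite{CGT2026}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Albert1950}
A.~A.~Albert,
\emph{A theory of power-associative commutative algebras},
Trans. Amer. Math. Soc. 69 (1950), no.~3, 503--527.

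\bibitem{Aupetit2000}
B.~Aupetit,
\emph{Spectrum-preserving linear mappings between Banach algebras or Jordan--Banach algebras},
J. London Math. Soc. (2) 62 (2000), no.~3, 917--924.

\bibitem{CLNT2017}
M.-T.~Chien, J.~Liu, H.~Nakazato and T.-Y.~Tam,
\emph{Toeplitz matrices are unitarily similar to symmetric matrices},
Linear Multilinear Algebra 65 (2017), no.~10, 2131--2144.

\bibitem{CGT2026}
A.~Chirvasitu, I.~Gogi\'c and M.~Toma\v{s}evi\'c,
\emph{Continuous spectrum-shrinking maps and applications to preserver problems},
Proc. Edinb. Math. Soc. 69 (2026), no.~4, 1340--1371; arXiv:2501.06840.

\bibitem{EKSV2014}
B.~Eastman, I.-J.~Kim, B.~L.~Shader and K.~N.~Vander Meulen,
\emph{Companion matrix patterns},
Linear Algebra Appl. 463 (2014), 255--272.

\bibitem{Gogic2026}
I.~Gogi\'c,
\emph{Continuous spectrum-shrinking maps between finite-dimensional power-associative algebras},
preprint (2026), arXiv:2610.29393.

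\bibitem{GT2025}
I.~Gogi\'c and M.~Toma\v{s}evi\'c,
\emph{Continuous spectrum-shrinking maps between finite-dimensional algebras},
J. Algebra Appl., published online (2025), article 2650298; arXiv:2504.05841.

\bibitem{Jacobson1963}
N.~Jacobson,
\emph{Generic norm of an algebra},
Osaka Math. J. 15 (1963), no.~1, 25--50.

\bibitem{Kaplansky1970}
I.~Kaplansky,
\emph{Algebraic and analytic aspects of operator algebras},
CBMS Regional Conference Series in Mathematics, Vol.~1,
American Mathematical Society, Providence, RI, 1970.

\bibitem{Kokoris1956}
L.~A.~Kokoris,
\emph{Simple power-associative algebras of degree two},
Ann. of Math. (2) 64 (1956), no.~3, 544--550.

\bibitem{MarcusPurves1959}
M.~Marcus and R.~Purves,
\emph{Linear transformations on algebras of matrices: the invariance of the elementary symmetric functions},
Canad. J. Math. 11 (1959), 383--396.

\bibitem{McCrimmon2004}
K.~McCrimmon,
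\emph{A taste of Jordan algebras},
Universitext, Springer, New York, 2004.

\bibitem{NA2026}
Nayanthara and N.~Asharaf,
\emph{Non-negative persymmetric realizability of certain classes of spectra},
preprint (2026), arXiv:2602.20797.

\bibitem{Shafarevich2013}
I.~R.~Shafarevich,
\emph{Basic algebraic geometry 2: Schemes and complex manifolds},
3rd ed., Springer, Heidelberg, 2013.

\end{thebibliography}
\end{document}
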